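\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{EUCLIDEAN STARS WITHOUT SYMMETRY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Herrera and Santos showed that a non-dissipative fluid sphere whose areal and proper radii agree must be geodesic. Their condition says that the comoving slices are flat, and in this form we study it with no symmetry at all. We prove that a perfect fluid star with flat comoving slices and positive density is necessarily dust, whatever its shape and without assuming an equation of state. On an open dense set it is then locally a Szekeres or Bianchi I solution. For arbitrary anisotropic stresses, absence of heat flow forces geodesic motion if the surface is equipotential, if the slices are closed, or if they are complete and satisfy a uniformity condition. Explicit solutions show that the corresponding local statement is false. For dissipative stars we obtain a Gauss law and sharp integral bounds relating the acceleration to the heat flux.
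\end{abstract}

\section{Introduction}

A property of gravitational collapse found in spherical symmetry may come from the field equations or may be an artefact of the symmetry. Since real bodies are never exactly round, it is important to know which is the case.

We settle this question for the Euclidean stars of Herrera and Santos \cite{HS}, fluid spheres in which the areal and proper radii coincide. These authors found that non-dissipative models are geodesic and lie in the parabolic Lema\^{\i}tre-Tolman-Bondi (LTB) class, while in dissipative models the acceleration is fixed by the heat flux and the velocity, regardless of the inertial mass density. Later work has supplied exact solutions, temperature profiles and equations of state \cite{GGG,GG,AMG,MMTN}, always in spherical symmetry.

Flat slices without symmetry have been studied under other restrictions. Stephani and Wolf \cite{SW} imposed conditions on the extrinsic curvature. Sopuerta \cite{Sop}, continuing the work of Collins and Szafron \cite{CS}, classified the dust solutions, for which geodesic motion holds from the outset. Bray et al.\ \cite{Bray} treated the constraints on flat slices as an elliptic system, and obtained uniqueness for vacuum solutions with positive cosmological constant that are spherical at infinity. To our knowledge, geodesic motion has not been derived for non-spherical Euclidean fluids.

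We derive it here, assuming neither a symmetry nor a form for the stresses. Unlike the spherical result, ours is global. Pieces of accelerated, non-dissipative Euclidean fluid do exist, even with isotropic pressure, but no regular surface of constant pressure in them can close up. Our main conclusion follows: every perfect fluid Euclidean star of positive density is dust. We then extend the dissipative results of \cite{HS} to stars of arbitrary shape.

Two known facts enter the argument. One is that the gravitational momentum is a definite tensor when the density dominates the spatial curvature, as observed by Bartnik and Fodor \cite{BF}. The other is that on flat slices with unit lapse the energy flux is a double curl (see e.g.\ \cite{SSV}); we need its version for a general lapse.

\section{Flat comoving slices and their consequences}

Consider an irrotational fluid with four-velocity $V^\alpha$ and energy-momentum tensor
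\begin{equation}
T_{\alpha\beta}=\mu V_\alpha V_\beta+P_{\alpha\beta}+q_\alpha V_\beta+V_\alpha q_\beta .
\end{equation}
The stress $P_{\alpha\beta}$ and the heat flux $q_\alpha$ are orthogonal to $V^\alpha$ and otherwise arbitrary. The field equations are $G_{\alpha\beta}+\Lambda g_{\alpha\beta}=\kappa T_{\alpha\beta}$, and all fields are smooth inside the fluid. In comoving coordinates,
\begin{equation}
ds^2=-A^2dt^2+h_{ij}\,dy^idy^j,\qquad A>0, \label{metric}
\end{equation}
and we take the slices $t=$ const to be connected. The acceleration, the expansion tensor and the expansion are
\begin{equation}
a_i=\frac{D_iA}{A},\qquad \Theta_{ij}=\frac{\dot h_{ij}}{2A},\qquad \Theta=h^{ij}\Theta_{ij},
\end{equation}
where $D_i$ is the covariant derivative of $h_{ij}$ and a dot denotes $\partial/\partial t$ at fixed $y^i$. We also define
\begin{equation}
\Pi_{ij}=\Theta h_{ij}-\Theta_{ij},\qquad \rho=\kappa\mu+\Lambda .
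\end{equation}

A spherical slice $B^2dr^2+R^2d\Omega^2$ with $R'>0$ is flat exactly when $B=R'$, which is the condition of \cite{HS}. We therefore call the fluid {\it Euclidean} if $h_{ij}$ is flat for every $t$. The field equations then read
\begin{align}
\rho&=\tfrac12\left(\Theta^2-\Theta_{ij}\Theta^{ij}\right), \label{ham}\\
\kappa q^i&=D_j\Pi^{ij}, \label{mom}\\
\frac{\dot\Theta^i{}_j}{A}+\Theta\,\Theta^i{}_j-\frac{D^iD_jA}{A}
&=\kappa\left[P^i{}_j+\tfrac12\left(\mu-P^k{}_k\right)\delta^i_j\right]+\Lambda\delta^i_j . \label{evol}
\end{align}

Locally we can choose Cartesian coordinates $x^i(t,y)$ on the slices, depending smoothly on $t$. With $v^i=\dot x^i$ we have, in these coordinates,
\begin{equation}
ds^2=-A^2dt^2+|d\mathbf x-\mathbf v\,dt|^2,\qquad A\,\Theta_{ij}=\partial_{(i}v_{j)} . \label{cart}
\end{equation}
By a {\it Euclidean star} we mean a fluid of the form (\ref{cart}) that occupies at each time a bounded connected open set ${\cal D}\subset\mathbb R^3$. Its surface $\Sigma=\partial{\cal D}$ may have any topology and several components, and nothing is assumed about the exterior metric. The star is {\it regular} if $\Sigma$ is smooth and $\ln A$ and $\mathbf v$ extend smoothly to it. The surface of a regular star is {\it equipotential} if $a^i$ is normal to it, that is, if $A$ is constant on each component of $\Sigma$. This is automatic in spherical symmetry.

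Unless otherwise stated, we assume that inside the fluid
\begin{equation}
\rho>0 . \label{pos}
\end{equation}
For $\Lambda\geq0$ this follows from $\mu>0$.

Let $\theta_1,\theta_2,\theta_3$ be the eigenvalues of $\Theta^i{}_j$. Those of $\Pi^i{}_j$ are their sums in pairs, and (\ref{ham}) says that $\rho=\theta_1\theta_2+\theta_2\theta_3+\theta_3\theta_1$. Hence
\begin{equation}
(\theta_1+\theta_2)(\theta_1+\theta_3)=\theta_1^2+\rho>0, \label{def}
\end{equation}
and cyclically. The three eigenvalues of $\Pi^i{}_j$ are thus non-zero and have the sign of their sum $2\Theta$ (compare \cite{BF}). So $\Theta$ never vanishes, and {\it $\epsilon\Pi_{ij}$ is positive definite}, where $\epsilon={\rm sign}\,\Theta$ is $-1$ for collapse and $+1$ for expansion.

Next we introduce the vector
\begin{equation}
J^i=D_j\left(A\Pi^{ij}\right)=A\left(\Pi^{ij}a_j+\kappa q^i\right), \label{J}
\end{equation}
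where the second form follows from (\ref{mom}). By (\ref{cart}), $A\Pi_{ij}=\delta_{ij}\partial_kv_k-\partial_{(i}v_{j)}$. Taking the divergence gives
\begin{equation}
\mathbf J=\tfrac12\left[\nabla(\nabla\cdot\mathbf v)-\nabla^2\mathbf v\right]
=\tfrac12\nabla\times(\nabla\times\mathbf v),\qquad D_iJ^i=0 . \label{curl}
\end{equation}
By Stokes' theorem a curl has no flux through a closed surface, whether or not the fluid fills its interior. We have obtained a Gauss law.

\medskip\noindent
{\bf (I)} {\it For every smooth closed surface $\Gamma$ in a slice of a Euclidean star, with unit normal $n^i$,}
\begin{equation}
\kappa\oint_\Gamma A\,q^in_i\,dS=-\oint_\Gamma A\,\Pi^{ij}a_in_j\,dS . \label{gauss}
\end{equation}

In spherical symmetry the radial eigenvalue of $\Pi^i{}_j$ is $2U/R$, where $U=\dot R/A$, and both integrands are constant on the spheres. Then (\ref{gauss}) becomes
\begin{equation}
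a=-\frac{\kappa qR}{2U}, \label{sph}
\end{equation}
the relation on which the general results of \cite{HS} rest.

For a regular star, Stokes' theorem applies to each component $\Sigma_k$ of the surface as well. Therefore, if $F$ is smooth up to $\Sigma$ and equals a constant $F_k$ on each $\Sigma_k$,
\begin{equation}
\int_{\cal D}J^iD_iF\,dV=\sum_kF_k\oint_{\Sigma_k}J^in_i\,dS=0 . \label{orth}
\end{equation}

We apply these identities first to fluids without heat flow.

\section{Collapse with $q^i=0$}

Now $J^i=\Pi^{ij}D_jA$ and $D_j\Pi^{ij}=0$, so (\ref{curl}) gives
\begin{equation}
D_i\left(\Pi^{ij}D_jA\right)=\Pi^{ij}D_iD_jA=0 . \label{ell}
\end{equation}
The operator has the form used by Cheng and Yau \cite{CY} for hypersurfaces of constant scalar curvature. It is elliptic by (\ref{def}), and it does not contain the stresses. There are four situations in which it forces $A$ to be constant on a slice.

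First, take a regular star with equipotential surface. Setting $F=A$ in (\ref{orth}) gives
\begin{equation}
\int\Pi^{ij}D_iA\,D_jA\,dV=0, \label{energy}
\end{equation}
and definiteness yields $D_iA=0$.

Second, let the slice be compact without boundary. Multiplying (\ref{ell}) by $A$ and integrating by parts gives (\ref{energy}) again.

Third, let the slice be complete, and suppose that the ratio of the largest to the smallest eigenvalue of $\epsilon\Pi^i{}_j$ is bounded. Lift $A$ to the universal cover $\mathbb R^3$ and put $u=A-\inf A\geq0$. After division by $\Theta$, (\ref{ell}) is a uniformly elliptic equation for $u$ with no lower order terms. For non-negative solutions of such an equation, the Krylov-Safonov Harnack inequality \cite[Cor.~9.25]{GT} states that
\begin{equation}
\sup_{|\mathbf x|<r}u\leq C\inf_{|\mathbf x|<r}u,
\end{equation}
where $C$ depends only on the bound for the ratio. The right hand side tends to zero as $r\to\infty$, so $u=0$. The ratio is bounded, in particular, whenever the density parameter $3\rho/\Theta^2$ is bounded away from zero. Indeed (\ref{ham}) gives $\Theta^2-\theta_i^2\geq2\rho$, whence $\rho/|\Theta|\leq|\Theta-\theta_i|\leq2|\Theta|$.

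Fourth, suppose that $A$ equals a constant $A_0$ on some ball. A solution of a linear second order elliptic equation with smooth real coefficients that vanishes on a ball vanishes on the whole connected domain \cite{Aron}. Hence $A=A_0$ on the slice.

Altogether we have proved the following.

\medskip\noindent
{\bf (II)} {\it Let a Euclidean fluid have $\rho>0$, $q^i=0$ and arbitrary stresses. Its acceleration vanishes throughout a slice if any one of these conditions holds:
\begin{itemize}
\item[(a)] the fluid is a regular star with equipotential surface;
\item[(b)] the slice is compact without boundary;
\item[(c)] the slice is complete and the eigenvalue ratio of $\epsilon\Pi^i{}_j$ is bounded;
\item[(d)] the acceleration vanishes on some non-empty open part of the slice.
\end{itemize}}

When this applies at all times, we can rescale $t$ so that $A=1$. By (\ref{J}) and (\ref{curl}), the models are then given by
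\begin{equation}
ds^2=-dt^2+|d\mathbf x-\mathbf v\,dt|^2,\qquad \nabla\times(\nabla\times\mathbf v)=0 . \label{general}
\end{equation}
Conversely, every such metric describes a geodesic Euclidean fluid with $q^i=0$, whose density and stresses follow from (\ref{ham}) and (\ref{evol}). Spherically symmetric fields $\mathbf v$ give back the parabolic LTB metrics.

Condition (a) often follows from the state of the matter at the surface. For $q^i=0$, momentum conservation reads
\begin{equation}
D_jP^{ij}+P^{ij}a_j+\mu a^i=0 . \label{euler}
\end{equation}
Suppose that near the surface of a regular star the stress has the form used in \cite{HS}, $P_{ij}=P_\perp h_{ij}+(P_r-P_\perp)\chi_i\chi_j$. Suppose also that on $\Sigma$ the unit vector $\chi^i$ is normal, $P_r=P_\perp=0$ and $\mu>0$. Then on $\Sigma$ equation (\ref{euler}) reduces to $\mu a_i=-D_iP_\perp-\chi_i\chi^jD_j(P_r-P_\perp)$, and both terms on the right are normal. Such a star is geodesic throughout, whatever the stresses in its core. We do not know whether (a) follows from the free surface condition $P_{ij}n^j=0$ alone.

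For a perfect fluid, $P_{ij}=Ph_{ij}$, no such question remains. We can even drop regularity, so that the density may vanish at the surface. Assume only that $P$ extends continuously to $\Sigma$ with the value zero, and suppose that $P(\mathbf x_0)\neq0$ at some point of a slice. Since ${\cal D}$ is connected, $P$ takes all values strictly between $0$ and $P(\mathbf x_0)$, and by Sard's theorem one of them, $c$, is a regular value. The set $P=c$ is non-empty and stays away from $\Sigma$, so it is a smooth closed surface. Let $\Gamma$ be one of its components, with normal $n_i=D_iP/|DP|$.

Equation (\ref{euler}) is now $(\mu+P)a_i=-D_iP$. Thus $\mu+P$ does not vanish on $\Gamma$, and the Gauss law (\ref{gauss}) becomes
\begin{equation}
\oint_\Gamma\frac{A\,|DP|}{\mu+P}\,\Pi^{ij}n_in_j\,dS=0 . \label{isobar}
\end{equation}
This is impossible, because the integrand is continuous and nowhere zero on the connected surface $\Gamma$. Hence $P=0$ everywhere, and then $\mu a_i=0$. This is our main result.

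\medskip\noindent
{\bf (III)} {\it A perfect fluid Euclidean star with $\mu>0$, $\kappa\mu+\Lambda>0$ and vanishing surface pressure has $P=0$ everywhere, and its motion is geodesic. No symmetry, equation of state or further energy condition is required.}

\medskip
The metric can now be identified. Consider, more generally, any geodesic Euclidean perfect fluid, so that $A=1$ and, by (\ref{euler}), $P=P(t)$. Near a given time $t_0$ define $f(t)>0$ by
\begin{equation}
\ddot f+\tfrac34(\kappa P-\Lambda)f=0,\qquad f(t_0)=1,\quad\dot f(t_0)=0, \label{f}
\end{equation}
and put $h_{ij}=f^{4/3}\tilde h_{ij}$, $d\tau=dt/f^2$ and $b=2\dot f/(3f)$. Tildes will refer to the metric $-d\tau^2+\tilde h_{ij}dy^idy^j$, whose slices are also flat, with $\tilde\rho$ defined by (\ref{ham}). Then
\begin{equation}
\Theta^i{}_j=b\,\delta^i_j+f^{-2}\tilde\Theta^i{}_j,\qquad
\rho=3b^2+2bf^{-2}\tilde\Theta+f^{-4}\tilde\rho .
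\end{equation}
Since $b$ and $f$ depend only on $t$, the tensor $\tilde\Pi^{ij}$ is divergence-free. Substitution in (\ref{evol}) gives
\begin{equation}
f^{-4}\left[\partial_\tau\tilde\Theta^i{}_j+\tilde\Theta\,\tilde\Theta^i{}_j-\tfrac12\tilde\rho\,\delta^i_j\right]
=-\left[\dot b+\tfrac32b^2+\tfrac12(\kappa P-\Lambda)\right]\delta^i_j .
\end{equation}
The right hand side vanishes by (\ref{f}), because $\dot b+\frac32b^2=2\ddot f/(3f)$. Moreover $\tilde\rho=\rho>0$ at $t_0$. So the new metric is locally a Euclidean dust solution with positive density and no cosmological constant.

At this point, and only here, we use Sopuerta's classification \cite[eqs.~(39), (41), (42)]{Sop}. Where the multiplicities of the shear eigenvalues are constant, such a dust solution is locally of Bianchi type I if the eigenvalues are distinct. Otherwise it is locally a Szekeres solution \cite{Sze} with flat slices, the Einstein-de Sitter model included. The multiplicities are locally constant on an open dense set. Restoring the factor $f^{4/3}$ preserves both the Bianchi I form and the Szekeres form $-dt^2+e^{2\alpha}dy_1^2+e^{2\beta}(dy_2^2+dy_3^2)$, whose comoving perfect fluid solutions are those of Szafron \cite{Sza}. Therefore:

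\medskip\noindent
{\bf (IV)} {\it On an open dense set, every star in (III) is locally a Bianchi I or Szekeres dust solution with cosmological constant $\Lambda$. In the same sense, every geodesic Euclidean perfect fluid with $\rho>0$, and so every perfect fluid to which (II) applies at all times, is a Bianchi I or Szafron solution.}

\medskip
The second part answers, for $\rho>0$, a question raised at the end of \cite{Sop}.

Three examples show the role of our hypotheses. For the first, take a constant vector $\mathbf g\neq0$ and any function $\phi(t,\mathbf x)$, and set
\begin{equation}
A=1+\mathbf g\cdot\mathbf x,\qquad \mathbf v=A\nabla\phi-\phi\,\mathbf g
\end{equation}
in the region $A>0$. Then (\ref{cart}) gives $\Theta_{ij}=\partial_i\partial_j\phi$, so $q^i=0$ by (\ref{mom}), although $\mathbf a=\mathbf g/A\neq0$. For $\phi=|\mathbf x|^2/(3t)$, $t<0$ and $\Lambda=0$, equations (\ref{ham}) and (\ref{evol}) describe a collapsing perfect fluid with
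\begin{equation}
\kappa\mu=\frac{4}{3t^2},\qquad P=\frac{1-A}{A}\,\mu .
\end{equation}
It belongs to Stephani's conformally flat family \cite{Ste} and has $0<P<\mu$ where $\frac12<A<1$. Its isobars are planes, and so escape (\ref{isobar}). Thus {\it without symmetry, the theorem of \cite{HS} is false as a local statement}.

Secondly, let $\mathbf v=0$ and $A=1+\gamma|\mathbf x|^2$, with $4\gamma>-\Lambda>0$. The field equations give
\begin{equation}
\kappa\mu=-\Lambda,\qquad \kappa P=\Lambda+\frac{4\gamma}{A}.
\end{equation}
This is the uniform static star with flat slices \cite{Stu}. Its density is positive, and its pressure falls from a positive central value to zero at a finite radius. Hence (III) fails already when $\kappa\mu+\Lambda=0$.

Thirdly, on the whole of $\mathbb R^3$ take
\begin{equation}
A=\exp\left(-x_1-\tfrac12x_2^2\right),\qquad
\mathbf v=-\left(x_1+x_2^2,\;x_2+\tfrac13x_2^3,\;0\right),
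\end{equation}
with stresses defined by (\ref{evol}). Here $\Theta_{ij}=-\partial_i\partial_j(1/A)$, so $q^i=0$ and $\rho=A^{-2}>0$. The slices are complete, yet the fluid is accelerated everywhere. The bound on the eigenvalue ratio in (c) therefore cannot be omitted.

On the other hand, flatness can be weakened. For any metric (\ref{metric}), equations (\ref{mom}) and (\ref{J}) still hold. If ${\cal R}_{ij}$ is the Ricci tensor of the slices and ${\cal R}$ its trace, the variation formula for the scalar curvature, with $\dot h_{ij}=2A\Theta_{ij}$, reads $\dot{\cal R}=-2A\Theta^{ij}{\cal R}_{ij}-2D_iD_j(A\Pi^{ij})$. That is,
\begin{equation}
D_iJ^i=-A\,{\cal C},\qquad {\cal C}=\frac{\dot{\cal R}}{2A}+\Theta^{ij}{\cal R}_{ij}.
\end{equation}
Consider a compact perfect fluid body, smooth up to its surface, with $P=0$ there. Multiplying by $P$, integrating by parts and using (\ref{euler}), we get
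\begin{equation}
\int A(\mu+P)\,\Pi^{ij}a_ia_j\,dV=-\int A\,P\,{\cal C}\,dV . \label{curv}
\end{equation}
In (\ref{ham}) and (\ref{def}), $\rho$ is now replaced by $\rho-{\cal R}/2$. Suppose that ${\cal R}<2\rho$, $\mu>0$ and $P\geq0$. If $\Theta\,{\cal C}\geq0$, then after multiplication by $\epsilon$ the left hand side of (\ref{curv}) is non-negative and the right hand side is non-positive. Hence $a_i=0$, and so $P=0$. For such bodies, {\it the single inequality $\Theta\,{\cal C}\geq0$ can replace the Euclidean condition in (III)}.

\section{Collapse with $q^i\neq0$}

We return to flat slices and consider a regular star with equipotential surface. By (\ref{J}) and (\ref{curl}), the lapse obeys the linear equation
\begin{equation}
D_i\left(\Pi^{ij}D_jA+\kappa Aq^i\right)=0, \label{lin}
\end{equation}
which again does not involve the stresses.

Suppose that a second such star occupies the same region at some instant, with the same $\Theta_{ij}$ and hence the same $q^i$. Write its lapse as $\hat A=wA$, so that $w$ is constant on each component of $\Sigma$. Its vector (\ref{J}) is
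\begin{equation}
\hat J^i=wJ^i+A\Pi^{ij}D_jw .
\end{equation}
Apply (\ref{orth}) to $\hat J^i$ with $F=w$, and to $J^i$ with $F=w^2/2$. Subtraction gives $\int A\Pi^{ij}D_iwD_jw\,dV=0$. So $w$ is constant, and the two stars have the same acceleration.

To estimate this acceleration, put $F=\ln A$ in (\ref{orth}), which gives $\int J^ia_i\,dV=0$. Writing $\kappa q^i=J^i/A-\Pi^{ij}a_j$ and expanding, we find that the cross term drops out:
\begin{equation}
\kappa^2\int A\,(\Pi^{-1})_{ij}q^iq^j\,dV
=\int A\,\Pi^{ij}a_ia_j\,dV+\int\frac{(\Pi^{-1})_{ij}J^iJ^j}{A}\,dV .
\end{equation}
After multiplication by $\epsilon$, all three integrands are non-negative. We conclude:

\medskip\noindent
{\bf (V)} {\it In a regular Euclidean star with $\rho>0$ and equipotential surface, the acceleration on a slice is uniquely determined, through (\ref{lin}), by the expansion tensor and the heat flux on that slice, whatever the stresses. It satisfies
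\begin{equation}
\int_{\cal D}A\,\epsilon\Pi^{ij}a_ia_j\,dV\leq\kappa^2\int_{\cal D}A\,\epsilon(\Pi^{-1})_{ij}q^iq^j\,dV, \label{upper}
\end{equation}
with equality if and only if $\kappa q^i=-\Pi^{ij}a_j$.}

\medskip
This extends to arbitrary shapes the independence from the inertial mass density found in \cite{HS}. By (\ref{sph}), every spherical model attains equality.

In spherical symmetry, (\ref{sph}) also shows that any heat flux produces acceleration. In general, (\ref{gauss}) shows this whenever $Aq^i$ has a net flux through some closed surface. A circulating flux, however, need not accelerate the fluid. Inside a collapsing homogeneous dust ball, over a compact interval of negative $t$, take
\begin{equation}
A=1,\qquad \mathbf v=\frac{2\mathbf x}{3t}+\lambda\,\mathbf z(\mathbf x),
\end{equation}
where $\mathbf z\neq0$ is smooth, divergence-free and compactly supported in the interior. For small $\lambda\neq0$ we still have $\rho>0$. The motion is geodesic, but $\kappa\mathbf q=-\frac12\lambda\nabla^2\mathbf z$ does not vanish identically.

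Such fluxes are excluded by Eckart's law of conduction \cite{Eck},
\begin{equation}
q_i=-K\left(D_iT+Ta_i\right)=-\frac{K}{A}D_i(AT), \label{eck}
\end{equation}
where the temperature $T$ and the conductivity $K>0$ are smooth up to $\Sigma$. Indeed, let $a_i=0$ on a slice, and suppose that no heat enters the star, so that $q^in_i\geq0$ on $\Sigma$ for the outward normal. Then (\ref{lin}) gives $D_iq^i=0$, and the divergence theorem forces $q^in_i=0$ on $\Sigma$. It follows that
\begin{equation}
\int_{\cal D}\frac{q^iq_i}{K}\,dV=-\int_{\cal D}q^iD_iT\,dV=-\oint_\Sigma T\,q^in_i\,dS=0,
\end{equation}
so $q^i=0$.

If instead $T$ is constant on each component of $\Sigma$, we obtain a lower bound for the acceleration. Putting $F=AT$ in (\ref{orth}) and using (\ref{eck}) gives $\int(A^2/K)\,q_i(\Pi^{ij}a_j+\kappa q^i)\,dV=0$. The Cauchy-Schwarz inequality then yields
\begin{equation}
\kappa^2\int_{\cal D}\frac{A^2}{K}\,q^iq_i\,dV\leq\int_{\cal D}\frac{A^2}{K}\,\Pi^{ij}a_j\,\Pi_{ik}a^k\,dV, \label{lower}
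\end{equation}
again with equality in spherical symmetry. In particular, $a_i=0$ implies $q^i=0$ in this case too. Together with (II), this gives both directions of the result of \cite{HS} for stars of any shape.

\medskip\noindent
{\bf (VI)} {\it Let a regular Euclidean star with $\rho>0$ and equipotential surface conduct heat according to (\ref{eck}). Suppose that its surface either admits no incoming heat or is isothermal. Then, for arbitrary stresses, the star is geodesic if and only if $q^i=0$.}

\end{document}
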